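# Multi-sequential relations: optimal decompositions and the complexity of the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jecker and Filiot proved that a transducer defines a finite union of sequential functions if and only if it is weakly twinned, and that this is decidable in polynomial time. We strengthen both parts. We give a singly exponential decomposition whose number of components is optimal up to the constant in the exponent, and we test the property in near-quadratic time. We also settle the complexity of minimising the number of components. With $k$ in binary, deciding whether $k$ components suffice is coNEXPTIME-complete for relations and PSPACE-complete for functions.

## 1. Introduction

A *transducer* $T=(Q,E,I,F,f)$ has finitely many transitions $E\subseteq Q\times\Sigma\times\Gamma^*\times Q$ and a final output function $f:F\to\Gamma^*$. We write $p\xrightarrow{u|x}q$ for a possibly empty run with input $u$ and output $x$. If $p\in I$ and $q\in F$, the run is accepting and its *value* is $xf(q)$. The relation $R$ of $T$ consists of the pairs (input, value) of accepting runs.

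We assume that $T$ is trim. Put $n=|Q|$ and $g=|\Gamma|\ge2$. Let $M\ge1$ bound the lengths of all transition outputs and final outputs, and let $N$ be the total size of $T$.

A transducer is *sequential* if it has one initial state and at most one transition for each state and input letter. The *degree* $\deg R$ is the least number of sequential functions whose union is $R$, or $\infty$ if there is none. The *valuedness* is $\operatorname{val}R=\sup_u|R(u)|$.

In the free group $\mathbb F$ on $\Gamma$, the *delay* of two words is $\Delta(x,y)=x^{-1}y$. Its reduced length $d(x,y)$ is a metric, which we also use on input words. The transducer is *weakly twinned* if
$$q\xrightarrow{u|x}q\xrightarrow{v|y}q\quad\text{and}\quad q\xrightarrow{u|x'}q'\xrightarrow{v|y'}q'\quad\text{imply}\quad\Delta(x,x')=\Delta(xy,x'y').$$

### Previous results

- Choffrut and Schützenberger [3] proved that $\deg R<\infty$ is decidable for functions.
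- Jecker and Filiot [7] proved that $\deg R<\infty$ if and only if $T$ is weakly twinned, and that this is decidable in polynomial time. The pattern logic of Filiot, Mazzocchi and Raskin [5] places the test in NL.
- Daviaud, Jecker, Reynier and Villevalois [4] studied a variant $\deg^*$ in which each component may have several final outputs per state. For functions, $\deg^*=\deg$. They characterised $\deg^*R\le k$ and proved that deciding it is PSPACE-complete **for $k$ in unary**. For binary $k$ this gives EXPSPACE. They left the usual degree of relations open.

The encoding of $k$ matters, since the degree can be exponential.

### New results

**Theorem A.** Let $T$ be weakly twinned.

1. $R$ is the union of $g^{O(Mn^2)}$ sequential transducers with $g^{O(Mn^3)}$ states each. They can be constructed in time $g^{O(Mn^3)}N^{O(1)}$.
2. For all $g\ge2$ and $M,r\ge1$, some weakly twinned transducer with $2r+2$ states has degree at least $g^{Mr^2}$. Thus the worst-case finite degree is $g^{\Theta(Mn^2)}$. On this example the weak determinisation of [7] has at least $2^{g^{Mr^2}}$ states.
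3. If $R$ is a function, then $\deg R\le2^{n-1}$. This bound is attained for every $n$.

**Theorem B.** Consider the problem: given $T$ and $k$, is $\deg R\le k$?

1. For $k$ in binary it is coNEXPTIME-complete. Hardness holds for relations with finite range over binary alphabets.
2. For functional $T$ and $k$ in binary it is PSPACE-complete. In particular, the degree of a function is computable in polynomial space.
3. For arbitrary $T$ and $k$ in unary it is PSPACE-complete.

For binary $k$, the problems $\operatorname{val}R\le k$ and $\deg^*R\le k$ are also coNEXPTIME-complete.

**Theorem C.** Whether $\deg R<\infty$ can be decided deterministically in time $N^2\log^{O(1)}N$.

I do not claim that the exponent in Theorem C, or the bound on states per component in Theorem A, is optimal.

**Credit for methods.** Determinisation with delays is Choffrut's, and restarting it after leaving a strongly connected component is from [7]. Propositions 4 and 5 adapt the Lipschitz and branching twinning properties of [4]. The cutting argument in Lemma 6 goes back to Schützenberger's work on weighted automata. Fingerprinting free-group elements by matrices modulo a prime is due to Lipton and Zalcstein [9].

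## 2. Preliminaries

We use three standard facts about $\mathbb F$: roots are unique, the centre is trivial, and commutation is an equivalence relation on non-identity elements. Note also that
$$\Delta(zx,zx')=\Delta(x,x'),\qquad \Delta(xy,x'y')=y^{-1}\Delta(x,x')\,y'.$$

Let $C(p)$ be the strongly connected component (SCC) of $p$. A run is *internal* if it stays in one SCC. Consider the following property.

> **(U)** Internal runs with the same source, input and target have the same output.

**Lemma 1.**

(a) $T$ is weakly twinned if and only if $\Delta(x,x')=\Delta(xy,x'y')$ for every internal run $p\xrightarrow{u|x}q\xrightarrow{v|y}q$ and every run $p\xrightarrow{u|x'}q'\xrightarrow{v|y'}q'$.

(b) Let $T$ be weakly twinned, let $u$ label an internal run from $p$, and let $w\in\{u\}\cup u\Sigma$. Then any two runs from $p$ on $w$ have outputs at distance at most $4Mn|C(p)|$.

(c) If (U) fails, then $T$ is not weakly twinned and $\operatorname{val}R=\infty$.

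*Proof.* (a) The definition is the case $p=q$. For the general case, prefix both runs by the same run from $q$ to $p$.

(b) Compare the internal run on $u$ with any run from $p$ on $u$. If $|u|\ge n|C(p)|$, a pair of states repeats. By (a), deleting the factor between the repetitions preserves the final delay. Hence the two outputs are at distance at most $2M(n|C(p)|-1)$. Now use the triangle inequality. One more input letter adds at most $2M$.

(c) Extend the two runs by a common return path. This gives two cycles at one state with the same input and outputs $y\ne y'$, violating the condition in (a) with $u=\varepsilon$. The words $y^iy'^{\,t-i}$ for $0\le i\le t$ are distinct, so trimness gives $\operatorname{val}R=\infty$. ∎

A *configuration* is a finite set $U\subseteq Q\times\Gamma^*$. Define
$$U\cdot u=\{(q,xy):(p,x)\in U,\ p\xrightarrow{u|y}q\},\qquad R_U(u)=\{xf(q):(q,x)\in U\cdot u,\ q\in F\}.$$
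Thus $R=R_{I\times\{\varepsilon\}}$. The *diameter* of $U$ is the largest distance between two of its words.

Write $hU$ for the result of prefixing every word of $U$ by $h$. Adding or removing a fixed common output prefix preserves sequentiality, so $\deg R_{hU}=\deg R_U$.

Every nonempty $U$ equals $h\bar U$, where $h$ is the longest common prefix of its words. We call $\bar U$ its *reduced form*. Each word of $\bar U$ has length at most the diameter of $U$, because it has empty common prefix with some word of $\bar U$.

**Lemma 2.** Suppose that $\operatorname{val}R_U\le k<\infty$. Suppose also that, for some $B$, every $U\cdot u$ of diameter greater than $B$ satisfies $\deg R_{U\cdot u}\le k$. Then $\deg R_U\le k$.

*Proof.* We may assume that $U$ is reduced and has diameter at most $B$. We build $k$ machines. While the diameter stays at most $B$, each machine stores the reduced form $V$ of $U\cdot u$ and has written the common prefix. It rejects if the configuration becomes empty. This needs finitely many states.

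If the input ends in this mode, machine $i$ writes the $i$-th word of $R_V(\varepsilon)$, and rejects if there is none.

When the diameter first exceeds $B$, the reduced form $V$ is one of finitely many. Machine $i$ then continues as the $i$-th of $k$ sequential transducers whose union is $R_V$. ∎

## 3. A singly exponential decomposition

A configuration can contain an arbitrary subset of an exponentially large set of words. We show that a short piece of advice lets each machine keep only one prefix chain per state.

### Proof of Theorem A.1

**Plans.** A *plan* consists of states $p_0,\dots,p_{m+1}$, where $p_0\in I$, $p_{m+1}\in F$ and $C(p_0),\dots,C(p_m)$ are distinct, together with the following data for each $i\le m$:
$$z_i:\mathbb Z/K_i\to\Gamma,\qquad \lambda_i\in\mathbb Z/K_i,\qquad\text{where } D_i=4Mn|C(p_i)|,\quad K_i=2D_i .$$
Since $\sum_iK_i\le8Mn^2$, there are at most $n^{n+2}(2g)^{8Mn^2}=g^{O(Mn^2)}$ plans.

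**The machine of a plan.** It works in phases $0,\dots,m$. In phase $i$, after reading $w$ in that phase, it has a configuration $V\subseteq\{(p_i,\varepsilon)\}\cdot w$. Its output in the phase so far is a common prefix $h$ of the words of $V$. Initially $V=\{(p_i,\varepsilon)\}$ and $h=\varepsilon$.

Call a word $y$ of $V$ *compatible* if $y[j]=z_i(j\bmod K_i)$ for all $|h|<j\le|y|$. On a letter $a$ the machine does the following.

1. Replace $V$ by $V\cdot a$, rejecting if this is empty. Extend $h$ to the longest common prefix of its words, and write the added letters.
2. For each state $q$ whose words in $V$ do not form a chain in the prefix order, delete all pairs $(q,y)$ with $y$ incompatible.

A phase $i<m$ ends as soon as $V$ contains no state of $C(p_i)$. Phase $m$ ends with the input. The machine rejects if the input ends before phase $m$ has started, or if $V$ loses all states of $C(p_m)$ in phase $m$.

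At the end of phase $i$, the machine looks for $(p_{i+1},y)\in V$ with $y$ compatible and $|y|\equiv\lambda_i\pmod{K_i}$. It rejects if there is none, and otherwise writes $h^{-1}y$. In phase $m$ this word, followed by $f(p_{m+1})$, is the final output.

**Size.** By (U), each state of $C(p_i)$ carries at most one word, so step 2 never affects it. Hence $V$ contains a state of $C(p_i)$ exactly when $w$ labels an internal run from $p_i$. Lemma 1(b) therefore applies throughout the phase, including its last letter. It gives $|y|-|h|\le D_i$ for all words $y$ of $V$.

The compatible words form a chain, and their lengths are distinct modulo $K_i$. So the choice at the end of a phase is unique. Moreover, after step 2 every state carries a chain.

The machine only needs to store $i$, the residue $|h|\bmod K_i$, and these chains with $h$ removed. A chain is determined by its longest word and its set of lengths. The number of states is therefore at most
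$$\sum_iK_i(2g)^{n(D_i+1)}=g^{O(Mn^3)}.$$
Each transition is computable in polynomial time.

**Soundness.** Phase $i$ writes the output of an actual run from $p_i$ to $p_{i+1}$ on the input of that phase. So every pair produced belongs to $R$.

**Completeness.** Take an accepting run and cut it into segments as follows. Segment $i$ starts in a state $p_i$. It stops after the first letter at which its input no longer labels any internal run from $p_i$. If there is no such letter, it is the last segment, and it may be empty. Every segment but the last leaves its initial SCC, so the SCCs in which segments start are distinct.

Let $x$ be the output of segment $i$. Put $\lambda_i=|x|\bmod K_i$, and choose $z_i$ to agree with $x$ on its last $\min(K_i,|x|)$ positions.

Let $(q,x_0)$ be the state and output of a prefix of this segment, and write $x=x_0s$. We claim that step 2 does not delete $(q,x_0)$.

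- If $|s|\le D_i$, then $|h|\ge|x_0|-D_i\ge|x|-K_i$. So $x_0$ is compatible.
- If $|s|>D_i$, take any $(q,y)\in V$. Then $ys$ is the output of a run from $p_i$ on the input of the whole segment. Hence $d(ys,x)\le D_i<|s|$, which forces $y$ to be a prefix of $x$. So the words at $q$ form a chain.

By induction the segment survives to the end of the phase. There $s=\varepsilon$, so $x$ is compatible and is selected. The machine of this plan thus produces the value of the given run. ∎

### Proof of Theorem A.2

Take the input alphabet $A\cup\{\#,\diamond\}$, where the letters of $A$ are the words of $\Gamma^M$. The states are $c_0,\dots,c_r,s_0,\dots,s_r$, with $c_0$ initial and $s_r$ final. For $a\in A$ and $i<r$ the transitions are
$$c_i\xrightarrow{a|\varepsilon}c_{i+1},\quad c_r\xrightarrow{\#|\varepsilon}c_0,\quad c_0\xrightarrow{\diamond|\varepsilon}c_0,\quad c_0\xrightarrow{\diamond|\varepsilon}s_0,\quad s_i\xrightarrow{a|a}s_i,\quad s_i\xrightarrow{\#|\varepsilon}s_{i+1}.$$
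In addition, $s_r$ loops on every letter with empty output.

Consider the weak twinning pattern. If $q$ is some $s_i$, the two runs coincide, by determinism. If $q$ is some $c_i$, a nonempty $v$ contains $\#$ or $\diamond$, so both cycles on $v$ have empty output. Hence the transducer is weakly twinned.

On an input $\diamond w_1\cdots\diamond w_l$ with all $w_j\in(A^r\#)^r$, the configuration reached is $\{(c_0,\varepsilon)\}\cup(\{s_r\}\times Z)$, where $Z$ is the set of words spelled by the $w_j$. Every $Z\subseteq\Gamma^{Mr^2}$ arises. Therefore $\deg R\ge\operatorname{val}R\ge g^{Mr^2}$.

Along these inputs a run in the initial SCC stays alive. The weak determinisation of [7] thus never restarts, and it has all these configurations as states. ∎

## 4. A min–max formula for the degree

A family of pairs $(u_i,x_i)$ is *$L$-separated* if $d(x_i,x_j)>L\,d(u_i,u_j)$ for all $i\ne j$. Let $\omega(R)$ be the supremum of those $k$ such that, for every $L$, the relation $R$ contains an $L$-separated family of size $k$.

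A sequential function $\varphi$ with output labels of length at most $M'$ satisfies $d(\varphi(u),\varphi(u'))\le3M'd(u,u')$, because its two runs agree on the common input prefix. Therefore
$$\operatorname{val}R\le\omega(R)\le\deg R.$$

**Lemma 3.** Let $U,V_1,\dots,V_r$ be configurations. Suppose that for every $H$ there are an input $u$ and words $h_1,\dots,h_r$, at pairwise distance at least $H$, with $h_iV_i\subseteq U\cdot u$ for all $i$. Then $\omega(R_U)\ge\sum_i\omega(R_{V_i})$.

*Proof.* Fix $L$ and a finite $L$-separated family in each $R_{V_i}$. Let $\ell$ bound the lengths of all their words, and take $H>2\ell(L+1)$. Send a pair $(w,y)$ of family $i$ to $(uw,h_iy)\in R_U$.

Distances within each family are unchanged. Between different families, input distances are at most $2\ell$, and output distances are at least $H-2\ell>2\ell L$. ∎

**Proposition 4.** For every configuration $U$ of a trim transducer, $\deg R_U=\omega(R_U)$.

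*Proof.* We may assume that $k=\omega(R_U)$ is finite, and we use induction on $k$. If $k=0$, then $R_U$ is empty.

Let $k\ge1$. We have $\operatorname{val}R_U\le k$. By trimness, every $U\cdot u$ has at most $k$ words per state, and so at most $nk$ elements.

Suppose that $\deg R_U>k$. By Lemma 2 there are configurations $U_t=U\cdot u_t$ with diameters tending to infinity and $\deg R_{U_t}>k$. Enumerate the elements of each $U_t$. Pass to a subsequence on which their number is constant and, for each two indices, the distance between the corresponding words is either bounded or tends to infinity.

Bounded distance is an equivalence relation on the indices, and it has $r\ge2$ classes. Each class has finitely many possible reduced forms. On a further subsequence,
$$U_t=h_{1,t}V_1\cup\dots\cup h_{r,t}V_r,$$
where the $V_i$ are fixed and nonempty, and $d(h_{i,t},h_{j,t})\to\infty$ for $i\ne j$.

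Lemma 3 gives $\sum_i\omega(R_{V_i})\le k$. Every term is positive by trimness, so every term is less than $k$. By induction, $\deg R_{U_t}\le\sum_i\deg R_{V_i}\le k$, a contradiction. ∎

### Proof of Theorem A.3

Number the states $q_1,\dots,q_n$ so that every state reachable from $q_i$ outside $C(q_i)$ has smaller index. Let $e_i=\deg R_{\{(q_i,\varepsilon)\}}$.

Since $T$ is trim and functional, $R_{\{(q_i,\varepsilon)\}}$ is a function, and each $\{(q_i,\varepsilon)\}\cdot u$ has at most one word per state. If such a configuration has diameter greater than $4Mn^2$, then by Lemma 1(b) it contains no state of $C(q_i)$. Its relation then has degree at most $\sum_{j<i}e_j$. Lemma 2 gives $e_i\le\max(1,\sum_{j<i}e_j)$, and hence $\deg R\le\sum_ie_i\le2^{n-1}$.

For tightness, make all of $q_1,\dots,q_n$ initial and only $q_1$ final. Take the transitions
$$q_i\xrightarrow{a|c^i}q_i,\qquad q_i\xrightarrow{b_i|\varepsilon}q_j\quad(j<i).$$
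This transducer is co-deterministic, hence functional. It is weakly twinned because cycles read only $a$, and it is deterministic on $a$.

Lemma 3 with the inputs $b_ia^t$, together with Proposition 4, gives $e_i\ge\sum_{j<i}e_j$. With the inputs $a^t$ it gives $\deg R\ge\sum_ie_i$. As $e_1=1$, we get $\deg R\ge2^{n-1}$. ∎

## 5. Short witnesses

For $k\ge1$, a *$k$-witness* consists of the following data.

- A finite rooted tree whose edges are labelled by input words. Some edges are *marked*.
- Nodes $\nu_1,\dots,\nu_k$, not necessarily distinct, whose paths from the root cover the tree.
- For each $i$, an accepting run $\rho_i$ on the label of the path to $\nu_i$. It is in the same state at both ends of each marked edge on that path.

If $\rho_i$ has output $x$ before a marked edge and output $y$ along it, its *drift* at that edge is $xyx^{-1}\in\mathbb F$. We require that every pair $i\ne j$ satisfies one of two conditions.

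- **(D)** The runs $\rho_i,\rho_j$ have different drifts at some common marked edge.
- **(V)** We have $\nu_i=\nu_j$, and the two runs have different values.

Observe that $xyx^{-1}=x'y'x'^{-1}$ if and only if $\Delta(x,x')=\Delta(xy,x'y')$. So drifts differ exactly when the edge changes the delay.

**Proposition 5.** We have $\deg R\ge k$ if and only if there is a $k$-witness. In that case there is one with $O(k^2)$ edges.

*Proof.* Given a witness, fix $L$. Repeat the label of each marked edge $e$, and the cycles along it, $t_e$ times. We choose the $t_e$ so that the resulting pairs are $L$-separated.

For a pair satisfying (D), let $e$ be the first common marked edge where the drifts differ. Earlier marked edges preserve the delay however often they are repeated. So the delay $\delta$ on entering $e$ does not depend on the exponents. On leaving $e$ the delay is $y^{-t_e}\delta y'^{\,t_e}$, where $y\ne\delta y'\delta^{-1}$. By uniqueness of roots, these elements are distinct for distinct $t_e$, so their length tends to infinity.

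The distance between the two inputs, and the lengths of the outputs produced after $e$, are bounded in terms of the exponents strictly below $e$. Choosing sufficiently large exponents from the leaves towards the root therefore separates all pairs satisfying (D).

Any other pair satisfies (V), and repetition preserves its final delay. It keeps equal inputs and different values. Thus $\deg R\ge\omega(R)\ge k$.

Conversely, let $\deg R\ge k$. By Proposition 4 there is an $L$-separated family $(u_i,x_i)_{i\le k}$ in $R$ with $L=4Mkn^k+3M$. Fix an accepting run for each pair. Form the prefix tree of the $u_i$, keeping as nodes only the root, the branching points and the nodes $\nu_i=u_i$. It has at most $2k$ edges.

The runs crossing an edge form a walk through at most $n^k$ tuples of states. This walk factors into closed walks and fewer than $n^k$ single steps: go to the last occurrence of the current tuple, take one step, and repeat. Subdivide the edge accordingly, and mark the closed walks.

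Suppose that $i\neq j$ do not satisfy (D). Then only unmarked steps change their delay along their common path, so
$$d(x_i,x_j)\le4Mkn^k+M\,d(u_i,u_j)+2M.$$
Separation now forces $u_i=u_j$ and $x_i\ne x_j$, which is (V). So we have a witness.

Finally, keep one marked edge for each pair satisfying (D) and unmark the rest. Merge consecutive unmarked edges, except at branching points and at the $\nu_i$. This leaves $O(k^2)$ edges. ∎

The bound $n^k$ on tuples of states is doubly exponential when $k$ is binary. The next lemma gives witnesses of length polynomial in $k$ for fixed $n$.

The matrices $X_0=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $Y_0=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group (Sanov). Sending the $i$-th letter of $\Gamma$ to $X_0^iY_0X_0^{-i}$ therefore defines an injective homomorphism
$$\mu:\mathbb F\to SL_2(\mathbb Z).$$
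The images of letters have entries of size $O(g^2)$.

For each pair of runs in a witness, choose one nonzero entry of the difference between the $\mu$-images of their distinguishing drifts or values. Call these the *test entries*.

**Lemma 6.** Suppose that (U) holds. If $\deg R\ge k$, there is a $k$-witness whose number of edges and total label length are at most $(2kn)^{O(n^2)}$. If $\operatorname{val}R\ge k$, there is such a witness without marked edges.

*Proof.* Start with a witness having $O(k^2)$ edges. For the second statement, start with a single unmarked edge.

Each run changes SCC fewer than $n$ times, and never along a marked edge. Make every input position at which some run changes SCC into a one-letter edge. There are now $O(k^2+kn)$ edges, and along all the other edges every run is internal.

Fix one of these other edges $e$, with label $w$. Let $P\subseteq Q^2$ be the set of (source, target) pairs of the runs along $e$. By (U), we may use a single run segment for each pair in $P$ without changing any output.

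Keep everything outside $e$ fixed. Regard the $\mu$-images of the outputs of these segments as a tuple $X=(X_\pi)_{\pi\in P}$ of variable matrices. Each run crosses $e$ at most once, and inversion in $SL_2$ is linear in the entries. So each test entry is a polynomial of degree at most 2 in the entries of $X$.

The product $\Phi(X)$ of the test entries therefore lies in the space $\Pi$ of rational polynomials of degree at most $k^2$ in $4|P|$ variables. We have
$$\dim\Pi\le\Lambda:=(k^2+1)^{4n^2}.$$

For $0\le t\le|w|$, let $A_t$ and $B_t$ be the tuples of $\mu$-images of the segment outputs before and after position $t$. With componentwise multiplication, $\Phi(A_tB_t)\ne0$.

Suppose that $|w|\ge n^{n^2}\Lambda$. Then some $\Lambda+1$ positions carry the same tuple of states in $Q^P$. At one of them, say $t$, evaluation at $A_t$, as a linear functional on $\Pi$, is a linear combination of the evaluations at the earlier ones.

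The polynomial $X\mapsto\Phi(XB_t)$ belongs to $\Pi$ and does not vanish at $A_t$. Hence $\Phi(A_{t'}B_t)\ne0$ for an earlier position $t'$ with the same tuple of states. Delete the factor between $t'$ and $t$ from $w$ and from the segments. All test entries remain nonzero, so the result is a shorter witness.

Repeating this on every such edge makes all labels shorter than $n^{n^2}\Lambda$. ∎

## 6. Proof of Theorem B

We work with the complementary question, whether $\deg R\ge k$. For the upper bounds, first test weak twinning in polynomial time. If it fails, then $\deg R=\infty$ by [7]. Otherwise (U) holds.

### Membership in NEXPTIME

Guess a witness of the size given by Lemma 6, together with its $k$ runs, and check it by free reduction. This takes time $2^{\operatorname{poly}(N,\log k)}$.

For $\operatorname{val}R\ge k$, test (U) instead of weak twinning. This amounts to at most $n^2$ functionality tests, each taking polynomial time [6]. If (U) fails, the valuedness is infinite. Otherwise guess a short witness without marked edges.

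### Membership in PSPACE

Put $b=n$ if $T$ is functional, and $b=k$ otherwise. We give a nondeterministic algorithm using space $\operatorname{poly}(N,\log k,b)$. By Savitch's theorem, this proves the upper bounds in parts 2 and 3.

For a witness as in Lemma 6, the product of the test entries is a nonzero integer with at most $\beta=2^{\operatorname{poly}(N,\log k)}$ bits. One of the first $\beta+1$ primes does not divide it. So some modulus $m$ with $\operatorname{poly}(N,\log k)$ bits keeps all test entries nonzero.

The algorithm guesses a modulus $m\ge2$ of this size and computes $\mu$ in $G=SL_2(\mathbb Z/m)$. A *task* is a pair $(W,\kappa)$ with $W\subseteq Q\times G$, $|W|\le b$ and $\kappa\ge1$. The first task has a guessed $W\subseteq I\times\{1\}$ and $\kappa=k$. There are three moves.

- **Read.** Guess a letter $a$. Replace $W$ by at most $b$ pairs $(q',A\mu(y))$ with $(q,A)\in W$ and $q\xrightarrow{a|y}q'$.
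- **Stop.** The task succeeds if $\{A\mu(f(q)):(q,A)\in W,\ q\in F\}$ has at least $\kappa$ elements.
- **Split.** Guess, letter by letter, a word $v$ and a cycle $q\xrightarrow{v|y_q}q$ for each state $q$ of $W$, storing only states and matrices. Partition $W$ by the value of $A\mu(y_q)A^{-1}$. In each class replace $(q,A)$ by $(q,A\mu(y_q))$, obtaining $W_1,\dots,W_r$. Guess positive integers $\kappa_i$ with sum $\kappa$. All tasks $(W_i,\kappa_i)$ must succeed.

*Soundness.* A successful computation describes a tree with $k$ accepting runs. A Read gives an unmarked edge. A Split gives a marked edge, with the trees of its subtasks attached below it. Two runs either enter different subtasks at a Split, where their drifts differ modulo $m$, or end at the same Stop with values that differ modulo $m$. Elements with different images in $G$ differ in $\mathbb F$, so this is a $k$-witness.

*Completeness.* Follow a short witness with a suitable modulus. Each task corresponds to a node and a set $J$ of $\kappa$ runs through it, whose drifts agree modulo $m$ at all marked edges above that node. The set $W$ records their states and the images of their outputs. Thus $|W|\le k$, and $|W|\le n$ in the functional case.

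Any two runs of $J$ satisfy, modulo $m$, either (V) or (D) at an edge further down. So one of the following holds.

- All runs of $J$ end at this node, with distinct values modulo $m$. Then Stop succeeds.
- All continue along one unmarked edge, which we follow by Read moves.
- All continue along one marked edge. By (U), their outputs along it depend only on their states. So Split applies, and it partitions $J$.

*Space.* At a Split, solve a subtask with largest $\kappa_i$ last, after discarding the parent's record. Every other subtask has $\kappa_i\le\kappa/2$. So at most $1+\log_2k$ records are open at once, each holding at most $b$ pairs and $b$ integers.

Together with Theorem A.3, binary search computes the degree of a function in polynomial space.

### PSPACE-hardness

As in [4], we reduce from non-emptiness of the intersection of DFAs $\mathcal A_1,\dots,\mathcal A_m$, which is PSPACE-complete [8]. Assume $m\ge2$. Using fresh letters, let $T$ be the trimmed union of the sequential transducers
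$$u\#a^tb_i\longmapsto c^{it}\qquad(u\in L(\mathcal A_i),\ t\ge0).$$
Their domains are disjoint, so $T$ is functional.

If some $u$ is accepted by all the DFAs, Lemma 3 with the inputs $u\#a^t$ gives $\deg R\ge m$. Otherwise $m-1$ machines suffice. The $j$-th runs the product automaton silently and, on reading $\#$, commits to the $j$-th accepting DFA. This proves hardness in parts 2 and 3.

### NEXPTIME-hardness

The following tiling problem is NEXPTIME-complete [2, §6.1]. The input is a set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$, and tiles $\theta_0,\dots,\theta_{m-1}$. The question is whether there is $\tau:(\mathbb Z/2^m)^2\to\Theta$ with $\tau(i,0)=\theta_i$ for $i<m$ and, for all $x,y$,
$$(\tau(x,y),\tau(x+1,y))\in H,\qquad(\tau(x,y),\tau(x,y+1))\in V.$$

A *record* is a word $\theta xy$, where $\theta\in\Theta$ and $x,y\in\{0,1\}^m$ are written with least significant bit first. A *table* is a sequence of records that lists every $2m$-bit address $xy$ once, in increasing order, and whose first $m$ tiles are $\theta_0,\dots,\theta_{m-1}$.

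The tables form the intersection of $2m+1$ DFAs of polynomial size.

- $\mathcal A_0$ checks the format and the first $m$ tiles. It also checks that the first address is $0^{2m}$, and that the last address, and no other, is $1^{2m}$.
- For $1\le j\le2m$, $\mathcal A_j$ checks that bit $j$ changes between consecutive addresses exactly when bits $1,\dots,j-1$ of the earlier address are all 1.

Treating bracketed symbols as letters, let $\Omega$ consist of the words
$$[j]\quad(0\le j\le2m),\qquad[\mathsf h,s,t]\,xy\quad((s,t)\notin H),\qquad[\mathsf v,s,t]\,xy\quad((s,t)\notin V),$$
where $x,y$ range over $\{0,1\}^m$.

The transducer $T$ has two kinds of branches. It may simulate some $\mathcal A_j$ and output $[j]$ on acceptance. Or it may select one record $\theta xy$, read everything else silently, and output a word of $\Omega$ of one of these forms:
$$[\mathsf h,s,t]\,xy\ \text{ or }\ [\mathsf v,s,t]\,xy\quad\text{with }s\ne\theta,$$
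$$[\mathsf h,s,t]\,(x-1)y\ \text{ or }\ [\mathsf v,s,t]\,x(y-1)\quad\text{with }t\ne\theta.$$
Subtracting 1 modulo $2^m$ needs only a position counter and a borrow bit. So $T$ has polynomial size, and $R(u)\subseteq\Omega$ for all $u$.

All the words $[j]$ belong to $R(u)$ exactly when $u$ is a table. If $u$ is the table of $\tau$, then for $(s,t)\notin H$,
$$[\mathsf h,s,t]\,xy\in R(u)\iff\tau(x,y)\ne s\ \text{ or }\ \tau(x+1,y)\ne t.$$
The vertical case is the same. Hence $R(u)=\Omega$ exactly when $u$ is the table of a valid tiling.

The range of $R$ is finite. After trimming, the reachable configurations therefore have bounded diameter, and Lemma 2 gives $\deg R=\operatorname{val}R$. This number is at least $|\Omega|$ exactly when a tiling exists, and $|\Omega|$ is computable in binary in polynomial time.

Encoding letters by fixed-length binary blocks preserves valuedness and finiteness of the range. This proves part 1 and the statement about valuedness.

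### The variant of [4]

The characterisation in [4], for transducers, says that $\deg^*R\ge k$ exactly when, for every $L$, there are $k$ pairs in $R$ with
$$d(x_i,x_j)>L\,(d(u_i,u_j)+1)\qquad(i\ne j).$$
With this inequality, the proof of Proposition 5 shows that $\deg^*R\ge k$ exactly when some $k$-witness satisfies (D) for every pair. The shortening in Lemma 6 preserves the chosen conditions. Also, $\deg^*R$ is finite exactly when $\deg R$ is. So the NEXPTIME upper bound carries over.

For hardness, take the relation $R$ of the tiling reduction and a fresh letter $e$. Put $R'=\{(ue^t,xe^t):(u,x)\in R,\ t\ge0\}$. Distinct outputs of one input become arbitrarily far apart as $t$ grows. Hence
$$\operatorname{val}R\le\deg^*R'\le\deg R=\operatorname{val}R.$$
This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Build a graph on $Q\times Q$. For every internal transition $p\xrightarrow{a|x}q$ and every transition $p'\xrightarrow{a|x'}q'$, add an edge $(p,p')\to(q,q')$. This edge acts on $\mathbb F$ by the bijection
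$$\varphi_{x,x'}(\delta)=x^{-1}\delta x'.$$
The graph has size $O(N^2)$. Let $\mathcal D(s)$ be the set of images of $1$ under walks from diagonal vertices $(p,p)$ to $s$. By Lemma 1(a), we must test whether, for each vertex $s$, every closed walk at $s$ fixes $\mathcal D(s)$ pointwise.

**A closure operator.** The maps $\varphi_{x,x'}$ with $x,x'\in\mathbb F$ form a group. For $Z\subseteq\mathbb F$, let $\operatorname{cl}Z$ be the set of points fixed by all such maps that fix $Z$ pointwise. This is a closure operator, and $\varphi(\operatorname{cl}Z)=\operatorname{cl}\varphi(Z)$ for each of the maps $\varphi$.

The map $\varphi_{x,x'}$ fixes both $\alpha$ and $\delta$ exactly when $x'=\alpha^{-1}x\alpha$ and $x$ commutes with $\delta\alpha^{-1}$. The facts about $\mathbb F$ from Section 2 therefore give:

- $\operatorname{cl}\varnothing=\varnothing$ and $\operatorname{cl}\{\alpha\}=\{\alpha\}$;
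- $\operatorname{cl}\{\alpha,\beta\}=\{\delta:\delta\alpha^{-1}\text{ commutes with }\beta\alpha^{-1}\}$ if $\alpha\ne\beta$;
- $\operatorname{cl}\{\alpha,\beta,\gamma\}=\mathbb F$ if $\alpha\ne\beta$ and $\gamma\notin\operatorname{cl}\{\alpha,\beta\}$.

**Step 1: at most three delays per vertex.** Start with $Z(s)=\{1\}$ on the diagonal and $Z(s)=\varnothing$ elsewhere. Push each stored element once along each outgoing edge. Insert its image into the set $Z(s')$ at the target unless it already lies in $\operatorname{cl}Z(s')$.

Each set receives at most three elements, and each membership test takes $O(1)$ group operations. On termination, every edge $s\to s'$ maps $\operatorname{cl}Z(s)$ into $\operatorname{cl}Z(s')$. Thus
$$Z(s)\subseteq\mathcal D(s)\subseteq\operatorname{cl}Z(s).$$
So a closed walk at $s$ fixes $\mathcal D(s)$ pointwise if and only if it fixes $Z(s)$ pointwise.

**Step 2: testing closed walks.** It suffices to test one vertex $o$ in each SCC of the graph. To see this, suppose that the condition holds at $o$. Take walks $\sigma:s\to o$ and $\sigma':o\to s$, a closed walk $c$ at $s$, and $\delta\in\mathcal D(s)$. Writing actions on the right, $\delta\sigma\in\mathcal D(o)$ is fixed by $\sigma'\sigma$ and by $\sigma'c\sigma$. Since walks act bijectively, the first fact gives $\delta\sigma\sigma'=\delta$, and the second then gives $\delta c=\delta$.

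For each $\delta\in Z(o)$, label the vertices of the SCC by propagating $\delta$ along a spanning out-tree rooted at $o$. Check that every edge of the SCC maps the label of its source to the label of its target.

If so, all closed walks at $o$ fix $\delta$. If not, two walks from $o$ to the same vertex give different images of $\delta$. After extending both by a common return path, at least one of the resulting closed walks moves $\delta$.

**Cost.** The two steps use $O(N^2)$ multiplications, inversions and equality tests in $\mathbb F$. Every stored element comes from a walk of length at most $4n^2$, so all words involved have length $O(Mn^2)$.

Mehlhorn, Sundar and Uhrig [10] give a deterministic data structure for strings that supports non-destructive concatenation, splitting and equality testing. Each operation takes time polylogarithmic in the string lengths and in the number of operations.

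Store each reduced word together with its inverse. To multiply two elements, find the length of the cancellation by binary search with splits and equality tests, and then concatenate. Each group operation costs $\log^{O(1)}N$, which proves the theorem. ∎

With all pairs of transitions and the sources $I\times I$, the same algorithm tests the classical twinning property in time $N^2\log^{O(1)}N$. The bound of Allauzen and Mohri [1] for that problem is $O(|Q|^2(|Q|^2+|E|^2))$.
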